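\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remas}[Theo]{Remarks}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\textnormal{D}}
\newcommand{\DD}{|\textnormal{D}|}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[The logarithmically critical Boussinesq system]{Global well-posedness without decay and uniform vorticity bounds for the logarithmically critical Boussinesq system}
\author{Claude}
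\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Euler-Boussinesq system with the thermal dissipation $\DD/\log^\alpha(\lambda+\DD)$. For $\alpha\in[0,1]$ we prove global well-posedness with no decay assumption on either unknown, for velocities in $B^1_{\infty,1}$ and also for bounded velocities with bounded vorticity. Among temperatures of H\"older regularity larger than $-1$, our hypothesis on the temperature is necessary and sufficient. For integrable data we show that the vorticity is bounded uniformly in time. The same estimate gives large global solutions for $\alpha>1$, and for the supercritical dissipation $\DD^\beta$, when the exponents are close enough to $1$ in terms of the size of the data.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

This paper deals with the Cauchy problem for the Euler-Boussinesq system
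\begin{equation}\label{B}
\left\{
\begin{array}{l}
\partial_tv+v\cdot\nabla v+\nabla\pi=\theta e_2,\qquad (t,x)\in\RR_+\times\RR^2,\\
\partial_t\theta+v\cdot\nabla\theta+\cL\theta=0,\\
\Div v=0,\\
v_{|t=0}=v_0,\quad\theta_{|t=0}=\theta_0.
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $\pi$ and the temperature $\theta$, and $e_2=(0,1)$. The dissipation is the Fourier multiplier
$$
\cL=\frac{\DD^\beta}{\log^\alpha(\lambda+\DD)},\qquad \beta\in]0,1],\quad\alpha\ge0,\quad\lambda>1 .
$$
The vorticity $\omega=\curl v$ satisfies
\begin{equation}\label{vort}
\partial_t\omega+v\cdot\nabla\omega=\partial_1\theta,
\end{equation}
and the question is whether $\cL$ is strong enough to control the right-hand side.

With $-\Delta$ in place of $\cL$, global regularity is due to Chae \cite{Ch}. Critical Besov spaces, including $B^1_{\infty,1}$ for the velocity, were reached by Hmidi and Keraani \cite{HK}, and Yudovich data by Danchin and Paicu \cite{DP}. Hmidi and Zerguine \cite{HZ} treated $\DD^\beta$ with $\beta>1$. Hmidi, Keraani and Rousset \cite{HKR} solved the critical case $\cL=\DD$ by adding a Riesz transform of $\theta$ to $\omega$. Xu and Xue \cite{XX} then constructed Yudovich type solutions in the critical case, and in the supercritical case for small temperatures. See also \cite{Ye} for the critical B\'enard system.

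Our starting point is the following result of Hmidi \cite[Theorem 1.5]{H}. Let $\beta=1$, $\alpha\in[0,\frac12]$, $\lambda\ge e^4$, $p\in]2,\infty[$ and $\cR_\alpha=\partial_1\cL^{-1}$. Then \eqref{B} is globally well-posed for
\begin{equation}\label{Hdata}
v_0\in B^1_{\infty,1},\qquad\nabla v_0\in L^p,\qquad \theta_0,\ \cR_\alpha\theta_0\in B^0_{\infty,1}\cap L^p .
\end{equation}
The proof bounds $\|\omega(t)\|_{L^\infty}$ by a triple exponential and $\|v(t)\|_{B^1_{\infty,1}}$ by a quadruple one. The removal of the assumption $\nabla v_0\in L^p$, which is also present in \cite{HKR}, is left open in \cite[Remarks 1.6 (4)]{H}. We shall remove every integrability assumption in \eqref{Hdata} and identify the temperatures for which the result holds.

We need some definitions. Set $\cC^s=B^s_{\infty,\infty}$. The letter $X$ stands for either $L^\infty$ or $B^0_{\infty,1}$, and $V_X$ is the space of divergence free vector fields such that
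$$
\|v\|_{V_X}:=\|v\|_{L^\infty}+\|\curl v\|_X<\infty .
$$
For $X=B^0_{\infty,1}$ these are the divergence free fields of $B^1_{\infty,1}$. For $X=L^\infty$ this is the class of Serfati \cite{S}. A \emph{solution of class $X$} on $[0,T]$ is a distributional solution of \eqref{B}, with $(v,\theta)$ continuous in time with values in $\cS'$, such that $v\in L^\infty_TV_X$ and $\theta\in L^\infty_T\cC^s$ for some $s>1-2\beta$.

Without decay, $\big(v(t,x-h(t))+h'(t),\theta(t,x-h(t))\big)$ is again a solution, so uniqueness requires a choice of frame. We express this choice with the space $\cS'_h$ of distributions whose low frequencies tend to zero uniformly, see Section \ref{prel}. Finally we put
$$
\cR=\partial_1(1+\cL)^{-1}.
$$

\begin{Theo}\label{th1}
Let $\beta=1$, $\alpha\in[0,1]$ and $\lambda>1$. Let $v_0\in V_X$ and $\theta_0\in\cC^s$ with $s>-1$. The following assertions are equivalent.
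\begin{enumerate}
\item[(i)] The system \eqref{B} has a solution of class $X$ on $[0,T]$ for some $T>0$.
\item[(ii)] There exists $w_0\in V_X$ such that $\cR\theta_0=\curl w_0$.
\item[(iii)] The system \eqref{B} has a global solution, of class $X$ on every $[0,T]$.
\end{enumerate}
Moreover, for each $w_0$ as in \textnormal{(ii)}, exactly one global solution satisfies
\begin{equation}\label{norm}
v(t)-v_0-tw_0\in\cS'_h\quad\text{for all } t.
\end{equation}
\end{Theo}

A solution satisfying \eqref{norm} will be called \emph{normalized}.

\begin{remas}\label{rem1}
\begin{enumerate}
\item Suppose that $\theta_0\in L^p$ with $2<p<\infty$. Then $\theta_0\in\cC^{-2/p}$, and Bernstein inequalities show that $\cR_\alpha\theta_0-\cR\theta_0=(1+\cL)^{-1}\cR_\alpha\theta_0$ belongs to $B^0_{\infty,1}$. Hence (ii) is equivalent to $\cR_\alpha\theta_0\in X$. For such data we always take $w_0=(1+\cL)^{-1}\PP(\theta_0e_2)$, with $\PP$ the Leray projector, and \eqref{norm} selects the usual pressure. In particular, the conditions $\nabla v_0\in L^p$, $\cR_\alpha\theta_0\in L^p$ and $\theta_0\in B^0_{\infty,1}$ can be erased from \eqref{Hdata}, while $\cR_\alpha\theta_0\in B^0_{\infty,1}$ cannot.
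\item The temperature need not decay or be bounded. Condition (ii) is linear, and it holds for periodic H\"older functions and for all elements of $\cC^s$ depending only on $x_2$.
\end{enumerate}
\end{remas}

Our second result concerns large times and allows all the exponents.

\begin{Theo}\label{th2}
Let $\beta\in]0,1]$, $\alpha\ge0$, $\lambda\ge e^{\frac{3+2\alpha}{\beta}}$, $r\in[1,2[$ and $p\in[1,\infty[$. There exists $C_*\ge1$, locally bounded with respect to $(\alpha,\beta,\lambda)$, with the following property. Let $v_0\in V_X$ with $\omega_0\in L^p$, let $\theta_0\in L^r\cap\cC^{3/2}$, and set
$$
\delta=\|\theta_0\|_{L^r\cap\cC^{3/2}},\qquad M=1+\delta+\|\omega_0\|_{L^p\cap L^\infty}.
$$
Assume that
\begin{equation}\label{cond}
C_*\delta<\int_{C_*M^{4/\beta}}^\infty\frac{d\rho}{\rho^{2-\beta}\log^\alpha(\lambda+\rho)}\cdot
\end{equation}
Then \eqref{B} has a unique normalized global solution of class $X$, and
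$$
\sup_{t\ge0}\|\omega(t)\|_{L^\infty}+\int_0^\infty\|\theta(t)\|_{B^1_{\infty,1}}dt<\infty,\qquad\|v(t)\|_{V_X}\le C_0e^{C_0t},
$$
where $C_0$ depends on the data. If $\beta=1$ and $\alpha\le1$, then \eqref{cond} holds for all data.
\end{Theo}

The integral in \eqref{cond} tends to infinity as the exponents approach the range $\beta=1$, $\alpha\le1$. This has the following consequence.

\begin{cor}\label{cor}
Fix $\lambda\ge e^6$, $r\in[1,2[$ and $p\in[1,\infty[$. For every $M_0$ there exists $\varepsilon>0$ such that the conclusion of Theorem \ref{th2} holds whenever $M\le M_0$, $\beta\in[1-\varepsilon,1]$ and $\alpha\in[0,1+\varepsilon]$.
\end{cor}

\begin{remas}
\begin{enumerate}
\item By Proposition \ref{lin}, the temperature of a solution of \cite{H} belongs to $\cC^{3/2}$ at positive times. So if $\theta_0\in L^r$ for some $r<2$, the triple exponential of \cite{H} becomes a constant and the quadruple exponential becomes a single one.
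\item For $\cL=\DD^\beta$ and small temperatures, global existence goes back to \cite{XX}. The point of \eqref{cond} is that it allows large data. Corollary \ref{cor} is the analogue of a theorem of Coti Zelati and Vicol \cite{CZV} on the quasi-geostrophic equation.
\item For a fixed $\alpha>1$ or a fixed $\beta<1$, we neither prove nor disprove global regularity for arbitrary data. The threshold $\alpha=1$ is the one found by Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} for active scalars, and it is sharp for the Burgers equation.
\end{enumerate}
\end{remas}

Let us describe the proof. The unknown $\Gamma=\omega+\cR\theta$, adapted from \cite{HKR,H}, is used only near $t=0$. The global estimates come from a local inequality for the density
$$
\cE=|\omega|^p+a^{2-p}|\nabla\theta|^{p-1},
$$
where, for $\beta=1$, the number $a$ is roughly $\|\theta\|_{L^\infty}\log^\alpha\|\nabla\theta\|_{L^\infty}$. We derive it from a nonlinear lower bound of the type introduced by Constantin and Vicol \cite{CV}. Take $p=3$. On balls of large radius $R$, the integral of $\cE$ starts at size $R^2$ and grows at most like $R^{2+Ct}$, as long as $\|v\|_{L^\infty}\le R$. We recover this bound on $v$ with the uniformly local energy method of Zelik \cite{Z}, see also Gallay \cite{G}, as long as $2+Ct<3$. The resulting time step depends only on $\|\theta\|_{L^\infty}$, which excludes blowup.

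\section{Notations and preliminaries}\label{prel}

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $\alpha,\beta,\lambda$ and on the indices of the spaces. In Section \ref{secmax}, in Propositions \ref{lip} and \ref{dens}, and in Section \ref{sec2}, they are locally uniform in $(\alpha,\beta,\lambda)$. Constants $C_0$ may also depend on the solution. The norm of an intersection is the maximum of the norms. We set
$$
m(\rho)=\frac{\rho^\beta}{\log^\alpha(\lambda+\rho)},\qquad m_q=m(2^q),\qquad \ell(\rho)=\frac{\rho}{m(\rho)}\cdot
$$
The function $\ell$ is nondecreasing. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, and put
$$
\|f\|_{p,R}=\sup_{z\in\RR^2}\|f\|_{L^p(B(z,R))}.
$$
We fix a smooth radial probability density $\psi$ supported in $B(0,1)$, and set $\psi_\rho=\rho^{-2}\psi(\cdot/\rho)$. We also fix a smooth radial function $0\le\zeta\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$.

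\subsection{Functional spaces}
Let $\chi+\sum_{q\ge0}\varphi(2^{-q}\cdot)=1$ be the dyadic partition of unity of \cite{BCD}. Put $\dot\Delta_q=\varphi(2^{-q}\D)$ for $q\in\ZZ$, $\Delta_q=\dot\Delta_q$ for $q\ge0$, and $\Delta_{-1}=\chi(\D)$. The norm of $B^s_{\infty,r}$ is the $\ell^r$ norm of $(2^{qs}\|\Delta_qf\|_\infty)_{q\ge-1}$. We write $f\in\cS'_h$ if $\|\chi(R\D)f\|_\infty\to0$ as $R\to\infty$.

If a symbol $\mu$ satisfies $|\partial^\gamma\mu(\xi)|\le C_\gamma A2^{-q|\gamma|}$ for $|\xi|\approx2^q$, then integration by parts shows that the kernel $k$ of $\dot\Delta_q\mu(\D)$ obeys
\begin{equation}\label{ker}
|\nabla^jk(y)|\le C_{j,n}A\,2^{q(2+j)}(1+2^q|y|)^{-n}.
\end{equation}
This applies to $\cL$ with $A=m_q$, and to $\cR$ with $A=\min(2^q,\ell(2^q))$. If $A\lesssim2^{q\nu}$ at low frequencies with $\nu>0$, then summation in $q$ defines $\chi(R\D)\mu(\D)$ for $R\ge1$ as the convolution with a function of $L^1$ norm $O(R^{-\nu})$. In this way $\PP\partial_j$, $\cR$, $\cL$, $\PP\cL$ and $\cL(1+\cL)^{-1}$ act on $\bigcup_s\cC^s$, and they take their values in $\cS'_h$.

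A field $v\in V_{L^\infty}$ belongs to $\cC^1$, and is therefore log-Lipschitz. The interior Calder\'on-Zygmund estimate and Morrey's inequality give, for $2<p<\infty$ and $0<\rho\le R$,
\begin{align}
\|\nabla v\|_{p,R}&\lesssim\|\curl v\|_{p,R}+R^{\frac2p-1}\|v\|_\infty,\label{CZ}\\
|v(x+y)-v(x)|&\lesssim\|\nabla v\|_{p,1}\big(|y|^{1-\frac2p}+|y|\big),\label{Mor}\\
\|v\|_\infty&\lesssim\rho^{-1}\|v\|_{2,R}+\rho^{\frac13}\|\nabla v\|_{3,R}.\label{GN}
\end{align}
Letting $R\to\infty$ in \eqref{CZ} gives $\|\nabla v\|_p\lesssim\|\curl v\|_p$.

Let $u\in L^\infty_TV_{L^\infty}$ and $g\in L^1_TL^\infty$. Bounded solutions of $\partial_tf+u\cdot\nabla f=g$ are unique, renormalized, and given by integration along the measure preserving flow of $u$, see \cite{DL}. They satisfy
\begin{equation}\label{tr}
\begin{aligned}
\|f(t)\|_\infty&\le\|f(0)\|_\infty+\|g\|_{L^1_tL^\infty},\\
\|f(t)\|_{B^0_{\infty,1}}&\lesssim\big(\|f(0)\|_{B^0_{\infty,1}}+\|g\|_{L^1_tB^0_{\infty,1}}\big)\big(1+\|\nabla u\|_{L^1_tL^\infty}\big).
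\end{aligned}
\end{equation}
The second inequality is Vishik's estimate \cite{V1}, see also \cite[Section 3.3]{H}.

\section{Maximum principle}\label{secmax}

We consider the linear equation
\begin{equation}\label{TD}
\partial_tf+u\cdot\nabla f+\cL f=g,\qquad f_{|t=0}=f_0,\tag{TD}
\end{equation}
where $u\in L^\infty_TV_{L^\infty}$. We call \emph{L\'evy operator} an operator of the form
$$
\mathcal Af(x)=\mathrm{p.v.}\int\big(f(x)-f(x+y)\big)J(y)\,dy,
$$
where $J\ge0$ is even, is supported in the unit ball, and satisfies $\int|y|^2J<\infty$. Decompositions similar to the next one appear in \cite{DKSV,DoLi}.

\begin{lem}\label{dec}
There exist $\rho_0,c_0>0$, $b\ge2$, $K_1\in W^{1,1}$ and a L\'evy operator $\cL_0$ with kernel $K_0$ such that
$$
\cL f=\cL_0f+bf-K_1\star f,\qquad K_0\ge c_0\,m(1/\rho)\,\psi_\rho\quad\text{for }0<\rho\le\rho_0 .
$$
\end{lem}

\begin{proof}
Let $k_q$ be the kernel of $\dot\Delta_q\cL$, and let $K=-\sum_{q\in\ZZ}k_q$ on $\RR^2\setminus\{0\}$. By \eqref{ker} we have $|\nabla^jK(y)|\lesssim|y|^{-2-\beta-j}$ and $\sum_q\int\min(1,|y|^2)|k_q|<\infty$. Each $k_q$ is even and has mean zero. Hence, for $f\in C_b^\infty$,
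$$
\cL f(x)=\frac12\int\big(2f(x)-f(x+y)-f(x-y)\big)K(y)\,dy .
$$

The kernel $\rho^2K(\rho\,\cdot)/m(1/\rho)$ corresponds to the symbol $m(|\xi|/\rho)/m(1/\rho)$. As $\rho\to0$, this symbol tends to $|\xi|^\beta$ in $C^\infty_{\rm loc}(\RR^2\setminus\{0\})$. Its derivatives of order $j$ are bounded by $C_j(|\xi|^{\beta/2}+|\xi|^\beta)|\xi|^{-j}$, because
$$
\log(\lambda+1/\rho)\le\log(\lambda+|\xi|/\rho)+\log(1/|\xi|)\quad\text{for }|\xi|\le1 .
$$
By \eqref{ker} and dominated convergence in the dyadic series, the rescaled kernel converges on the unit circle to the kernel of $\DD^\beta$, which is positive. So there is $\rho_1\le1$ such that
$$
K(y)\ge c|y|^{-2}m(1/|y|)\quad\text{for }|y|\le\rho_1 .
$$
We may also assume that $m$ increases on $[1/\rho_1,\infty[$. For $\rho_0\le\rho_1/2$, set $K_0=\zeta(\cdot/\rho_0)K$, $K_1=K-K_0$ and $b=\int K_1$. The identity and the lower bound follow. Finally $b\to+\infty$ as $\rho_0\to0$, so we can arrange $b\ge2$.
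\end{proof}

The first part of the next proposition is the maximum principle of Dong and Li \cite{DoLi}, here without decay at infinity. The second is a frequency localized maximum principle in the spirit of \cite{WZ}.

\begin{prop}\label{max}
Let $f\in L^\infty_TC_b^\infty$ solve \eqref{TD} with $g\in L^1_TC_b$.
\begin{enumerate}
\item We have $\|f(t)\|_\infty\le e^{Ct}\big(\|f_0\|_\infty+\|g\|_{L^1_tL^\infty}\big)$.
\item There exist $\kappa>0$ and $q_0\ge0$, independent of $u$, such that the following holds for $q\ge q_0$. We have $\kappa m_q\ge2$, and if the spectrum of $f$ lies in $\operatorname{supp}\varphi(2^{-q}\cdot)$ at all times, then
$$
\|f(t)\|_\infty\le e^{-\kappa m_qt}\|f_0\|_\infty+\int_0^te^{-\kappa m_q(t-\tau)}\|g(\tau)\|_\infty d\tau .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\partial_tf+u\cdot\nabla f+\mathcal Af+\mu f=h$, with $\mathcal A$ a L\'evy operator and $\mu\in\RR$. We claim that
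\begin{equation}\label{mp}
\|f(t)\|_\infty\le e^{-\mu t}\|f_0\|_\infty+\int_0^te^{-\mu(t-\tau)}\|h(\tau)\|_\infty d\tau .
\end{equation}
We may assume $\mu=0$. At a maximum point of $f(t,x)-\varepsilon\sqrt{1+|x|^2}$ we have $|\nabla f|\le\varepsilon$ and $\mathcal Af\ge-C_{\mathcal A}\varepsilon$. The maximum is absolutely continuous in time, and its derivative is thus at most $\|h\|_\infty+O(\varepsilon)$. Letting $\varepsilon\to0$ and doing the same for $-f$ gives \eqref{mp}. Part (1) follows from Lemma \ref{dec} and Gronwall's lemma.

For (2), let $\rho=A2^{-q}$. Bernstein's inequality gives
$$
\|\psi_\rho\star f\|_\infty\lesssim2^{-q}\|\nabla\psi_\rho\star f\|_\infty\lesssim A^{-1}\|f\|_\infty,
$$
and we fix $A$ so that $\|\psi_\rho\star f\|_\infty\le\frac14\|f\|_\infty$. Put $\mu=c_0m(1/\rho)\approx m_q$. For large $q$, the operator $\mathcal Af=\cL_0f-\mu(f-\psi_\rho\star f)$ is a L\'evy operator. We apply \eqref{mp} with
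$$
h=g+\mu\psi_\rho\star f+K_1\star f-bf .
$$
For large $q$ we have $\|h\|_\infty\le\|g\|_\infty+\frac\mu2\|f\|_\infty$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Commutator estimates}

In this section $u\in V_{L^\infty}$. For a divergence free field $w$, the expression $w\cdot\nabla f$ means $\Div(wf)$. For $k\in\cS$ and bounded $f$, the condition $\Div u=0$ gives
\begin{equation}\label{comk}
[k\star,u\cdot\nabla]f(x)=\int\nabla k(y)\cdot\big(u(x-y)-u(x)\big)\big(f(x-y)-f(x)\big)dy .
\end{equation}

\begin{lem}\label{com}
Let $f\in\cC^s$ with $s>-1$, and let $w$ be bounded and divergence free. Set $U_q=\min\big((q+2)\|u\|_{\cC^1},\|u\|_{W^{1,\infty}}\big)$. Then
\begin{align}
\|[\Delta_q,u\cdot\nabla]f\|_\infty&\lesssim U_q\sum_j2^{-|q-j|}\|\Delta_jf\|_\infty,\label{c1}\\
\|\Delta_q(w\cdot\nabla u)\|_\infty&\lesssim\|u\|_{\cC^1}\Big(\|w\|_{B^0_{\infty,1}}+(q+2)\sum_{|j-q|\le4}\|\Delta_jw\|_\infty\Big),\label{c2}\\
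\|w\cdot\nabla f\|_{\cC^{\sigma-1}}&\lesssim\|w\|_\infty\|f\|_{\cC^\sigma},\qquad0<\sigma<1.\label{c3}
\end{align}
\end{lem}

\begin{proof}
Let $h_q$ be the kernel of $\Delta_q$. For a Lipschitz function $\phi$,
\begin{equation}\label{c0}
\|[\Delta_q,u\cdot\nabla]\phi\|_\infty\le\|\nabla\phi\|_\infty\int|h_q(y)|\,\|u(\cdot-y)-u\|_\infty dy .
\end{equation}
The integral is $O(2^{-q}U_q)$. This controls the contribution of $\Delta_jf$ to \eqref{c1} when $j\le q+4$. When $j\ge q+5$, the contribution is $\sum_{|i-j|\le3}\Delta_q\Div(\Delta_iu\,\Delta_jf)$, which is $O(2^{q-j}\|u\|_{\cC^1}\|\Delta_jf\|_\infty)$. This proves \eqref{c1}.

In $\Delta_q(\Delta_jw\cdot\nabla u)$, only the blocks $\Delta_iu$ with $|i-q|\le3$ contribute if $j\le q-5$, and only those with $i\le q+8$ contribute if $|j-q|\le4$. The case $j\ge q+5$ is handled as above. This proves \eqref{c2}. Finally \eqref{c3} follows from
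$$
\Delta_q(w\cdot\nabla f)(x)=\int\nabla h_q(y)\cdot w(x-y)\big(f(x-y)-f(x)\big)dy .\qedhere
$$
\end{proof}

\begin{prop}\label{comR}
For $1-\beta<\sigma<1$ we have
$$
\|\cR f\|_{B^0_{\infty,1}}+\|[\cR,u\cdot\nabla]f\|_{B^0_{\infty,1}}\lesssim(1+\|u\|_{\cC^1})\|f\|_{\cC^\sigma}.
$$
\end{prop}

\begin{proof}
By \eqref{ker}, $\cR$ maps $\cC^\sigma$ to $\cC^\varepsilon$ for $0<\varepsilon<\sigma-1+\beta$. This bounds the first term. It also bounds the block $q=-1$ of the commutator, since $\Delta_{-1}\cR\Div$ and $\Delta_{-1}\Div$ are bounded on $L^\infty$. For $q\ge0$ we write
$$
\Delta_q[\cR,u\cdot\nabla]f=[\Delta_q\cR,u\cdot\nabla]f-[\Delta_q,u\cdot\nabla]\cR f .
$$
We estimate the first term by \eqref{comk} and \eqref{ker}, and the second by \eqref{c1}. The result is
$$
C(q+2)\big(\ell(2^q)2^{-q\sigma}+2^{-q\varepsilon}\big)\|u\|_{\cC^1}\|f\|_{\cC^\sigma},
$$
which is summable in $q$.
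\end{proof}

\section{Smoothing effects}

\subsection{Linear estimates}

\begin{prop}\label{lin}
Let $|s|<1$, $f_0\in\cC^s$ and $g\in L^1_T\cC^s$. Then \eqref{TD} has a unique solution $f\in L^\infty_T\cC^s$, and the following holds.
\begin{enumerate}
\item Let $\sigma<s+\beta$ and $I(t)=\|f_0\|_{\cC^s}+\|g\|_{L^1_t\cC^s}$. Then
$$
\|f\|_{L^\infty_t\cC^s}\le C'I(t),\qquad\|f\|_{L^1_t\cC^\sigma}\le\eta(t)I(t).
$$
Here $\eta$ is bounded, $\eta(t)\to0$ as $t\to0$, and $C',\eta$ depend on $u$ and $T$ only through upper bounds for $\|u\|_{L^\infty_T\cC^1}$ and $T$.
\item If $g=0$, then $f\in L^\infty([t_0,T];\cC^{1+\beta/2})$ for every $t_0>0$. One may take $t_0=0$ if $f_0\in\cC^{1+\beta/2}$.
\item Whenever the right-hand sides are finite, Proposition \ref{max} \textnormal{(1)} holds for $f$, and for $t\le1$
$$
\|f(t)\|_{B^0_{\infty,1}}\le Ce^{Ct\|u\|_{L^\infty_tW^{1,\infty}}}\big(\|f_0\|_{B^0_{\infty,1}}+\|g\|_{L^1_tB^0_{\infty,1}}\big).
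$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in L^\infty_T\cC^s$ be a solution. Then $f_q=\Delta_qf$ solves \eqref{TD} with the source $G_q=\Delta_qg-[\Delta_q,u\cdot\nabla]f$. Proposition \ref{max} gives, for all $q\ge-1$,
\begin{equation}\label{block}
\|f_q(t)\|_\infty\le e^{Ct}\Big(e^{-\kappa m_qt}\|f_q(0)\|_\infty+\int_0^te^{-\kappa m_q(t-\tau)}\|G_q\|_\infty d\tau\Big).
\end{equation}
By \eqref{c1} the commutator is at most $C'(q+2)2^{-qs}\|f\|_{\cC^s}$. So $y(t)=\|f\|_{L^\infty_t\cC^s}$ satisfies, for every $Q$,
$$
y(t)\le C'I(t)+C'(Q+2)\int_0^ty\,d\tau+C'y(t)\sup_{q>Q}\frac{q+2}{m_q}\cdot
$$
We take $Q$ large and use Gronwall's lemma. This proves the first estimate and uniqueness. Integrating \eqref{block} in time gives the second estimate with
$$
\eta(t)=C'\sum_q2^{q(\sigma-s)}(q+2)\min(t,m_q^{-1}).
$$

If $g=0$, then \eqref{block} yields
$$
\|f_q(t)\|_\infty\le C'e^{-\kappa m_qt}\|f_q(0)\|_\infty+C'(q+2)m_q^{-1}2^{-qs}\|f_0\|_{\cC^s}.
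$$
Hence $f$ is bounded in $\cC^\sigma$ for every $\sigma<s+\beta$, away from $t=0$, and up to $t=0$ if $f_0\in\cC^\sigma$. Finitely many iterations, the last with $s=1-\beta/4$, prove (2).

For existence, suppose first that $u,f_0,g$ are $C_b^\infty$ in space. If $K_0$ is truncated near the origin, then $\cL$ becomes bounded and the equation is solved by Picard iteration along the flow. Applying \eqref{mp} to the derivatives gives bounds independent of the truncation, hence a solution in $L^\infty_TC_b^\infty$. It satisfies (3), by Proposition \ref{max} (1), and by summing \eqref{block} and using \eqref{c1} and Gronwall's lemma. The general case follows by mollifying $u,f_0,g$ and passing to the weak limit with the help of (1).
\end{proof}

The next estimate is crude, but it is polynomial in a local norm of $\nabla u$.

\begin{prop}\label{lip}
Let $p\ge3/\beta$, and let $\theta\in L^\infty_T\cC^{1+\beta/2}$ solve \eqref{TD} with $g=0$. Let $H\ge1$, and let $\Theta>0$ be a $C^1$ function with $\Theta'\ge-\Theta$. Assume that $\|\theta(t)\|_\infty\le\Theta(t)$ and $\|\nabla u(t)\|_{p,1}\le H$ on $[0,T]$. Then on this interval
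$$
\|\theta(t)\|_{B^1_{\infty,1}}\le C\,\Theta(t)\Big(H^{4/\beta}+\frac{\|\theta(0)\|_{B^1_{\infty,1}}}{\Theta(0)}\Big),
$$
with $C$ independent of $T$.
\end{prop}

\begin{proof}
Let $n=\sup_{[0,T]}\|\theta\|_{B^1_{\infty,1}}/\Theta$, which is finite. By \eqref{c0} and \eqref{Mor},
$$
\|[\Delta_q,u\cdot\nabla]\theta(\tau)\|_\infty\lesssim2^{q(\frac2p-1)}Hn\,\Theta(\tau).
$$
We have $\Theta(\tau)\le e^{t-\tau}\Theta(t)$ for $\tau\le t$, and $2^{2q/p}/m_q\lesssim2^{-q\beta/4}$. Therefore Proposition \ref{max} (2) gives, for $q\ge q_0$,
$$
\frac{2^q\|\Delta_q\theta(t)\|_\infty}{\Theta(t)}\le\frac{2^q\|\Delta_q\theta(0)\|_\infty}{\Theta(0)}+CHn2^{-q\beta/4}.
$$
We use this for $q\ge Q$, where $Q\ge q_0$, and we use $\|\Delta_q\theta\|_\infty\lesssim\Theta$ for $q<Q$. Then
$$
n\le C2^Q+\frac{\|\theta(0)\|_{B^1_{\infty,1}}}{\Theta(0)}+CH2^{-Q\beta/4}n .
$$
It remains to choose $2^Q\approx H^{4/\beta}$ so that the last term is at most $n/2$.
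\end{proof}

\subsection{A local inequality}
The following proposition is the main tool for both theorems.

\begin{prop}\label{dens}
Let $p\ge3$, and let $(v,\theta)$ be a solution of class $L^\infty$ with $\theta\in L^\infty_T\cC^{1+\beta/2}$. Let $\Theta>0$ and $N\ge1$ be $C^1$ functions of time such that
$$
\|\theta(t)\|_\infty\le\Theta(t),\qquad\|\nabla\theta(t)\|_\infty\le N(t)\Theta(t).
$$
Set $a=\Theta\,\ell(N)$ and assume that $(p-2)a'\ge-a$. Then $\cE=|\omega|^p+a^{2-p}|\nabla\theta|^{p-1}$ satisfies, in the sense of distributions,
\begin{equation}\label{loc}
\partial_t\cE+\Div(v\cE)+a^{2-p}\cL_0|\nabla\theta|^{p-1}\le Ca|\nabla v|^p+a^{2-p}|\nabla K_1\star\theta|^{p-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $k=p-1\ge2$, $G=|\nabla\theta|$, $h=|\nabla K_1\star\theta|$ and $\phi=\psi_\varepsilon\star\nabla\theta$. By Lemma \ref{dec},
$$
(\partial_t+v\cdot\nabla+\cL_0+b)\phi=S_\varepsilon:=\psi_\varepsilon\star S-[\psi_\varepsilon\star,v\cdot\nabla]\nabla\theta,
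$$
where $S=\nabla K_1\star\theta-\sum_j\partial_j\theta\,\nabla v_j$. The commutator tends to zero uniformly by \eqref{comk}. Hence $S_\varepsilon\to S$ in $L^1_{\rm loc}$. As in \cite{CC},
$$
2\phi\cdot\cL_0\phi=\cL_0|\phi|^2+\mathcal D,\qquad\mathcal D(x)=\int|\phi(x)-\phi(x+y)|^2K_0(y)\,dy .
$$
By convexity, $\cL_0|\phi|^k\le\frac k2|\phi|^{k-2}\cL_0|\phi|^2$. Thus
\begin{equation}\label{phik}
(\partial_t+v\cdot\nabla+\cL_0+kb)|\phi|^k+\frac k2|\phi|^{k-2}\mathcal D\le k|\phi|^{k-1}|S_\varepsilon|.
\end{equation}

We bound $\mathcal D$ from below, following the idea of \cite{CV}. There is $A\ge1$ such that $|\psi_\rho\star\phi|\le A\Theta/\rho$ for all $\rho$. If $|\phi(x)|\ge2A\Theta/\rho_0$, take $\rho=2A\Theta/|\phi(x)|$. Then $\rho\le\rho_0$ and $1/\rho\le N$. Lemma \ref{dec} and Jensen's inequality give
$$
\mathcal D(x)\ge c_0m(1/\rho)\,|\phi(x)-\psi_\rho\star\phi(x)|^2\ge\frac{c_0|\phi(x)|^2}{4\rho\,\ell(N)}=\frac{c_0}{8A}\,\frac{|\phi(x)|^3}{a}\cdot
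$$
At the other points $|\phi|^3/a\lesssim|\phi|^2$, because $a\ge\ell(1)\Theta$. So $\mathcal D\ge c|\phi|^3/a-|\phi|^2$ everywhere. We insert this in \eqref{phik} and let $\varepsilon\to0$:
$$
\Big(\partial_t+v\cdot\nabla+\cL_0+kb-\frac k2\Big)G^k+\frac caG^p\le k|\nabla v|G^k+kG^{k-1}h .
$$
Young's inequality gives
$$
kG^{k-1}h\le(k-1)G^k+h^k,\qquad k|\nabla v|G^k\le\frac c{2a}G^p+Ca^{p-1}|\nabla v|^p .
$$
Since $b\ge2$, we obtain
\begin{equation}\label{Gk}
(\partial_t+v\cdot\nabla+\cL_0+1)G^{p-1}+\frac c{2a}G^p\le Ca^{p-1}|\nabla v|^p+h^{p-1}.
\end{equation}
On the other hand, \eqref{vort} gives
$$
(\partial_t+v\cdot\nabla)|\omega|^p\le pG|\omega|^{p-1}\le\frac c2a^{1-p}G^p+Ca|\omega|^p .
$$
We multiply \eqref{Gk} by $a^{2-p}$ and add the last inequality. The terms in $G^p$ cancel. Since $(a^{2-p})'\le a^{2-p}$, this proves \eqref{loc}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

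The assumptions $\beta=1$ and $\alpha\le1$ are needed only for the a priori estimates. The local theory is written for all the exponents, since it will serve again for Theorem \ref{th2}. Decreasing $s$ if necessary, we fix indices such that
$$
1-2\beta<s<1-\beta<\sigma<s+\beta .
$$
By Proposition \ref{lin}, the temperature of any solution belongs to $L^1_T\cC^\sigma$ and is bounded in $\cC^{1+\beta/2}$ away from $t=0$.

Given $w_0$ as in (ii), we define a substitute for $\PP(\theta e_2)$ by
\begin{equation}\label{F}
F(t)=(1+\cL)w_0-\int_0^t\PP\big[(\Div(v\theta)+\cL\theta)e_2\big]d\tau .
\end{equation}
Then $\Div F=0$, $\curl F=\partial_1\theta$ and $F(t)-w_0\in\cS'_h$. A solution is normalized if and only if
\begin{equation}\label{mild}
v(t)=v_0+\int_0^t\big(F-\PP\Div(v\otimes v)\big)d\tau .
\end{equation}
Indeed, the difference of the two sides has zero divergence and zero curl, and it lies in some $\cC^{s'}$. It is therefore a constant, and it is equal to $v(t)-v_0-tw_0$ modulo $\cS'_h$. We can also write \eqref{mild} as
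\begin{equation}\label{mild2}
\partial_tv+v\cdot\nabla v=\sum_{i,j}\nabla\Delta^{-1}\partial_i\partial_j(v_iv_j)+F .
\end{equation}

\subsection{A priori estimates}

\begin{prop}\label{apriori}
Let $\beta=1$, $\alpha\in[0,1]$ and $T^*<\infty$. Let $(v,\theta)$ be a normalized solution, of class $L^\infty$ on $[0,T]$ for every $T<T^*$. Then $\|v(t)\|_\infty+\|\theta(t)\|_{B^1_{\infty,1}}$ stays bounded as $t\to T^*$.
\end{prop}

\begin{proof}
By the maximum principle, the number $\Theta=1+\sup_{[T^*/2,T^*[}\|\theta\|_\infty$ is finite. Fix $t_0\in[T^*/2,T^*[$ such that
\begin{equation}\label{step}
C_1\Theta\,(T^*-t_0)\le\tfrac12 ,
\end{equation}
where $C_1\ge1$ depends only on $\alpha,\lambda$ and is specified below. Let $R=2^n$ be large. The constants $C_0$ may depend on $\Theta$ and on $v,\theta,F$ at time $t_0$, but not on $R$ or $t$. Put
$$
\zeta_z(x)=\zeta\Big(\frac{x-z}R\Big),\qquad Z(t)=\sup_z\Big(\int\zeta_z|\omega(t)|^3dx\Big)^{\frac13}.
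$$
The function $Z$ is continuous, by \eqref{vort}. So is $\|v(t)\|_\infty$, by \eqref{mild} and interpolation. For large $R$ both are smaller than $R/2$ at time $t_0$. Assume that
\begin{equation}\label{boot}
\|v(t)\|_\infty\le R\quad\text{and}\quad Z(t)\le R\quad\text{on }[t_0,t_1],\qquad t_1<T^*.
\end{equation}
We shall improve both inequalities on this interval.

\smallskip
\noindent\emph{Step 1: the temperature.} By \eqref{CZ},
\begin{equation}\label{gradv}
\|\nabla v\|_{3,R}\lesssim Z+R^{\frac23}\lesssim R .
\end{equation}
Proposition \ref{lip} with $p=3$ gives, for large $R$,
\begin{equation}\label{thetaR}
\|\theta\|_{B^1_{\infty,1}}\le C_0R^4,\qquad\|\nabla\theta\|_\infty\le R^5\Theta .
\end{equation}

\noindent\emph{Step 2: the vorticity.} We use Proposition \ref{dens} with $p=3$ and $N=R^5$. The number $a$ is constant in time, and since $\alpha\le1$ we have
$$
1\le a\le C\Theta\log R .
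$$
Let $Y(t)=\sup_z\int\zeta_z\cE(t)\,dx$. Then $Z^3\le Y$ and $Y(t_0)\le C_0R^2$. The functions $v\cdot\nabla\zeta_z$ and $\cL_0\zeta_z$ are bounded by $C$ and supported in $B(z,3R)$. This ball is covered by a fixed number of balls of radius $R$. Testing \eqref{loc} with $\zeta_z$ and using \eqref{gradv}, we find
$$
Y(t)\le C_0R^2+Ca\int_{t_0}^t\big(Y+R^2\big)d\tau .
$$
Gronwall's lemma gives $Y(t)\le C_0R^{2+C_1\Theta(t-t_0)}$, and this defines $C_1$. From \eqref{step} and \eqref{gradv} we deduce
\begin{equation}\label{Z}
Z+\|\nabla v\|_{3,R}\le C_0R^{\frac56}.
\end{equation}

\noindent\emph{Step 3: the force.} The operators $\chi(R\D)\PP\partial_j$ and $\chi(R\D)\PP\cL$ have norm $O(R^{-1})$ on $L^\infty$. So \eqref{F} and \eqref{boot} give $\|\chi(R\D)F\|_\infty\le C_0$. Since $\curl F=\partial_1\theta$ and $\Div F=0$, we get from \eqref{thetaR}
\begin{equation}\label{FR}
\|F\|_\infty\le C_0+C\sum_{q\ge-n}\|\dot\Delta_q\theta\|_\infty\le C_0+C\Theta\sum_{q\ge-n}\min(1,2^{5n-q})\le C_0\log R .
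\end{equation}

\noindent\emph{Step 4: the velocity.} We write the sum in \eqref{mild2} as $\nabla P_1+P_2$, where
$$
P_1=\sum_{i,j}\big(1-\chi(R\D)\big)\Delta^{-1}\partial_i\partial_j(v_iv_j),\qquad P_2=\sum_{i,j}\chi(R\D)\nabla\Delta^{-1}\partial_i\partial_j(v_iv_j).
$$
The operators in $P_1$ are bounded on $L^2$, and their kernels are $O(R|y|^{-3})$ for $|y|\ge R$. Hence they are bounded for $\|\cdot\|_{2,R}$, uniformly in $R$. The operators in $P_2$ have kernels of $L^1$ norm $O(R^{-1})$. Therefore
$$
R^{-1}\|P_1\|_{2,R}+\|P_2\|_{2,R}\lesssim R^{-1}\|v\otimes v\|_{2,R}\lesssim\|v\|_{2,R}.
$$
All the terms of \eqref{mild2} are locally square integrable, so we may multiply the equation by $\zeta_zv$:
\begin{align*}
\frac12\frac d{dt}\int\zeta_z|v|^2dx&=\int\Big(\frac{|v|^2}2-P_1\Big)v\cdot\nabla\zeta_z\,dx+\int\zeta_zv\cdot(P_2+F)\,dx\\
&\lesssim\|v\|_{2,R}^2+R^2\|F\|_\infty^2 .
\end{align*}
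We integrate in time, take the supremum in $z$, and use \eqref{FR} and Gronwall's lemma. This gives $\|v\|_{2,R}\le C_0R\log R$. Now \eqref{GN} with $\rho=R^{1/8}$ and \eqref{Z} yield
\begin{equation}\label{vR}
\|v\|_\infty\le C_0R^{\frac78}\log R .
\end{equation}

We fix $R$, independently of $t_1$, so large that the right-hand sides of \eqref{Z} and \eqref{vR} are smaller than $R/2$. By continuity, \eqref{boot} and \eqref{thetaR} hold on the whole of $[t_0,T^*[$.
\end{proof}

\subsection{Uniqueness}
Let $(v^1,\theta^1)$ and $(v^2,\theta^2)$ be normalized solutions of class $L^\infty$ on $[0,T]$, with the same $v_0,\theta_0,w_0$. Put $\bar v=v^2-v^1$, $\bar\theta=\theta^2-\theta^1$, $\bar F=F^2-F^1$, and
$$
y(t)=\|\bar v\|_{L^\infty_tB^0_{\infty,1}},\qquad\gamma(t)=1+\|\theta^1(t)\|_{\cC^\sigma}.
$$
Note that $\gamma\in L^1(0,T)$. The function $\bar\theta$ solves \eqref{TD} with velocity $v^2$ and source $-\bar v\cdot\nabla\theta^1$. We apply Proposition \ref{lin} (1) with the index $\sigma-1$ in place of $s$. Since $\sigma-1+\beta>0$, we obtain from \eqref{c3}
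$$
\|\bar\theta\|_{L^1_tB^0_{\infty,1}}\le C_0\int_0^t\gamma y\,d\tau .
$$
The same bound holds for $\bar F$. Indeed $\|\Delta_q\bar F\|_\infty\lesssim\|\Delta_q\bar\theta\|_\infty$ for $q\ge0$, and \eqref{F} gives
$$
\|\Delta_{-1}\bar F(t)\|_\infty\le C_0\int_0^t\big(\|\bar v\|_\infty\|\theta^1\|_\infty+\|\bar\theta\|_\infty\big)d\tau .
$$
Next, \eqref{mild2} yields
$$
\partial_t\bar v+v^2\cdot\nabla\bar v=-\bar v\cdot\nabla v^1+\nabla\Delta^{-1}\Div\big(\bar v\cdot\nabla(v^1+v^2)\big)+\bar F .
$$
The block $q=-1$ of the pressure term is bounded by $C_0\|\bar v\|_\infty$. As in Vishik \cite{V2}, we apply $\Delta_q$, use the first inequality of \eqref{tr}, and sum over $q<n$ with the help of \eqref{c1} and \eqref{c2}. For $q\ge n$ we only use $\|\Delta_q\bar v\|_\infty\le C_02^{-q}$. This gives, for every $n\ge1$,
$$
y(t)\le C_02^{-n}+C_0n\int_0^t\gamma y\,d\tau .
$$
Hence $y(t)\le C_02^{-n}\exp(C_0n\int_0^t\gamma)$. Letting $n\to\infty$, we get $y(t)=0$ as long as $C_0\int_0^t\gamma<\log2$. Finitely many such steps cover $[0,T]$. Thus $\bar v=0$, and then $\bar\theta=0$.

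\subsection{Existence}

\begin{prop}\label{local}
Let $v_0\in V_X$ and $\theta_0\in\cC^s$, and let $w_0$ be as in \textnormal{(ii)}. Then \eqref{B} has a unique maximal normalized solution of class $X$, defined on an interval $[0,T^*[$. If $T^*<\infty$, then $\|v(t)\|_\infty+\|\theta(t)\|_{B^1_{\infty,1}}$ is unbounded as $t\to T^*$.
\end{prop}

\begin{proof}
Let $I\ge\|v_0\|_{V_X}+\|w_0\|_{V_X}+\|\theta_0\|_{\cC^s}$. Let $\mathcal K$ be the set of continuous fields $u$ on $[0,T]\times\RR^2$ such that $\sup_t\|u(t)\|_{V_X}\le A$. It is convex, and closed under locally uniform convergence. Given $u\in\mathcal K$, we solve
$$
\partial_t\theta+u\cdot\nabla\theta+\cL\theta=0,\qquad\theta_{|t=0}=\theta_0 .
$$
Then $\cR\theta\in L^\infty_T\cC^{s'}$ for some $s'\in]-1,0[$, and it solves \eqref{TD} with source $-[\cR,u\cdot\nabla]\theta$ and datum $\curl w_0$. We define $\Gamma$ by
\begin{equation}\label{Gamma}
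\partial_t\Gamma+u\cdot\nabla\Gamma=\cR\theta-[\cR,u\cdot\nabla]\theta,\qquad\Gamma_{|t=0}=\curl(v_0+w_0).
\end{equation}
Since $\cL\cR=\partial_1-\cR$, the function $\Omega=\Gamma-\cR\theta$ satisfies
$$
\partial_t\Omega+u\cdot\nabla\Omega=\partial_1\theta,\qquad\Omega_{|t=0}=\omega_0 .
$$
Let $F$ be given by \eqref{F} with $u$ in place of $v$, and set
$$
\Phi(u)=(\mathrm{Id}-\Delta_{-1})\nabla^\perp\Delta^{-1}\Omega+\Delta_{-1}\Big(v_0+\int_0^t\big(F-\PP\Div(u\otimes u)\big)d\tau\Big).
$$

By Propositions \ref{comR} and \ref{lin} (1), both $\cR\theta$ and $[\cR,u\cdot\nabla]\theta$ tend to zero in $L^1_TB^0_{\infty,1}$ as $T\to0$, at a rate depending only on $A$ and $I$. Proposition \ref{lin} (3) and \eqref{tr} then give
$$
\|\Omega\|_{L^\infty_TX}+\|\Phi(u)\|_{L^\infty_TV_X}\le CI+o(1),
$$
with $C$ independent of $A$. We take $A=CI+1$, and then $T$ small in terms of $I$. Moreover $\partial_t\Phi(u)$ is bounded in $L^\infty_T\cC^{-1}$. By interpolation and Ascoli's theorem, $\Phi$ maps $\mathcal K$ into a compact subset of itself.

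The map $\Phi$ is continuous. Indeed, if $u_n\to u$ in $\mathcal K$, then the convergence holds locally in every spatial H\"older norm of order less than $1$. Any weak limit of $(\theta_n,\Omega_n)$ thus solves the linear equations with velocity $u$, and equals $(\theta,\Omega)$ by uniqueness. The low frequency operators in $F$ and $\Phi$ have integrable kernels. Hence $\Phi(u_n)\to\Phi(u)$ weakly, and so locally uniformly by compactness.

The Schauder-Tychonoff theorem provides a fixed point $v$. The bounded function $d=\curl v-\Omega$ satisfies
$$
d(t)=-\int_0^t\Delta_{-1}\Div(vd)\,d\tau,
$$
so $d=0$ by Gronwall's lemma. Therefore $(v,\theta)$ satisfies \eqref{vort} and solves \eqref{B}. Applying $\chi(R\D)$ to $v=\Phi(v)$ gives \eqref{norm}. Together with uniqueness, this yields a maximal solution.

Suppose that $T^*<\infty$ and that $\|v\|_\infty+\|\theta\|_{B^1_{\infty,1}}$ is bounded on $[t_0,T^*[$. By \eqref{vort} and \eqref{tr}, $v$ is bounded in $V_X$ on this interval. For $X=B^0_{\infty,1}$ we use here $\|\nabla v\|_\infty\lesssim\|v\|_{V_X}$ and Gronwall's lemma. The field $w=(1+\cL)^{-1}F$ satisfies $\curl w=\cR\theta$ and $w(t)-w_0\in\cS'_h$. It is bounded in $V_X$ by \eqref{F} and Proposition \ref{comR}. We can thus restart the construction from any time close to $T^*$, with a uniform existence time, and the extended solution is normalized. This contradicts maximality.
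\end{proof}

Propositions \ref{apriori} and \ref{local} prove that (ii) implies (iii), as well as the last assertion of Theorem \ref{th1}. Clearly (iii) implies (i).

\subsection{Necessity of the condition on the temperature}
Assume (i). The function $\Gamma=\omega+\cR\theta$ solves the equation in \eqref{Gamma} with $u=v$, and the source belongs to $L^1_TB^0_{\infty,1}$ by Proposition \ref{comR}. By Proposition \ref{lin} (2), $\Gamma$ is bounded away from $t=0$ and $\Gamma(T)\in X$. Applying \eqref{tr} backward in time, we get $\sup_{0<t\le T}\|\Gamma(t)\|_X<\infty$. Letting $t\to0$ gives $\omega_0+\cR\theta_0\in X$, hence $\cR\theta_0\in X$.

It remains to treat the low frequencies. Define $F_0$ by
$$
TF_0=v(T)-v_0+\int_0^T\PP\Div(v\otimes v)\,dt+\int_0^T\!\!\int_0^t\PP\big[(\Div(v\theta)+\cL\theta)e_2\big]d\tau\,dt .
$$
This field is divergence free and lies in some $\cC^{s'}$. The equations give $\curl F_0=\partial_1\theta_0$. So $w_0=(1+\cL)^{-1}F_0$ is divergence free, $\Delta_{-1}w_0$ is bounded, and $\curl w_0=\cR\theta_0\in X$. Hence $w_0\in V_X$, which is (ii). The proof of Theorem \ref{th1} is complete.

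\section{Proof of Theorem \ref{th2}}\label{sec2}

\subsection{Decay of the temperature}
We use the maximum principle of \cite[Theorem 1.1]{H}. It states that if $\lambda\ge e^{\frac{3+2\alpha}\beta}$, then smooth solutions of \eqref{TD} with $g=0$ satisfy $\|f(t)\|_k\le\|f_0\|_k$ for all $k\in[1,\infty]$. Nash's classical argument turns this into a decay estimate.

\begin{lem}\label{decay}
Let $\lambda\ge e^{\frac{3+2\alpha}\beta}$, $g=0$ and $1\le r\le k\le\infty$ with $r<\infty$. Then the solution of \eqref{TD} satisfies
$$
\|f(t)\|_k\le C(1+t)^{-\frac2r+\frac2k}\|f_0\|_{L^r\cap L^\infty},
$$
with $C$ independent of $u$.
\end{lem}

\begin{proof}
By approximation we may assume that $u$ is smooth and $f_0\in C_c^\infty$. Suppose that $\|f_0\|_1=1$, and let $y=\|f\|_2^2$. We have $|\widehat f|\le1$ and $m(\rho)\ge c\min(\rho,\rho^{\beta/2})$. Plancherel's identity gives, for every $\rho$ with $C\rho^2\le y$,
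$$
y'\le-c\min(\rho,\rho^{\beta/2})\,(y-C\rho^2).
$$
Choosing $C\rho^2=y/2$, we obtain $y'\le-cy\min(y^{1/2},y^{\beta/4})$. Hence $y(t)\le Ct^{-2}$ for $t\ge\frac12$.

The adjoint equation has the same form after reversing time. So over an interval of length $t\ge\frac12$, the propagator has norm $O(t^{-1})$ both from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. For $t\ge1$, its norm from $L^1$ to $L^\infty$ is therefore $O(t^{-2})$. Interpolation with the maximum principle concludes the proof.
\end{proof}

\subsection{Uniform estimates}
If $\theta_0=0$, we replace $\delta$ by a small positive number for which \eqref{cond} still holds. Increasing $p$ does not increase $M$, so we may assume that
$$
p\ge\frac3\beta,\qquad\nu:=\frac2r-\frac2{p-1}>1,\qquad\Big(1+\frac\beta2\Big)\Big(1-\frac r{p-1}\Big)>1 .
$$
The last condition and H\"older's inequality on each dyadic block give
\begin{equation}\label{int}
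\|\nabla f\|_{L^{p-1}\cap L^\infty}\lesssim\|f\|_{L^r\cap\cC^{1+\beta/2}}.
\end{equation}

The field $w_0=(1+\cL)^{-1}\PP(\theta_0e_2)$ belongs to $V_X$. Let $(v,\theta)$ be the maximal solution given by Proposition \ref{local}. By Proposition \ref{lin} (2), Lemma \ref{decay} and \eqref{int}, $\nabla\theta$ is bounded in $L^{p-1}\cap L^\infty$ on compact subintervals of $[0,T^*[$. Then $\omega$ is bounded in $L^p$ on these intervals, by \eqref{vort}.

Set $\Theta(t)=C\delta(2p+t)^{-\nu}$. By Lemma \ref{decay} and \eqref{int}, we can choose $C$ so that
$$
\|\theta(t)\|_{L^{p-1}\cap L^\infty}\le\Theta(t),\qquad\|\nabla\theta_0\|_{L^{p-1}\cap L^\infty}+\|\theta_0\|_{B^1_{\infty,1}}\le\Theta(0).
$$
We have $\Theta'\ge-\Theta/p$ and $\int_0^\infty\Theta\,dt\lesssim\delta$. Define $N$ by
$$
N'=\Lambda\,\Theta\,N\ell(N),\qquad N(0)=N_0=C_2M^{4/\beta},
$$
where the constants $\Lambda>0$ and $C_2\ge2$ will be chosen independently of the data. Then
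$$
\int_{N_0}^{N(t)}\frac{d\rho}{\rho\,\ell(\rho)}=\Lambda\int_0^t\Theta\,d\tau\le C_3\delta .
$$
We take $C_*=\max(C_2,C_3)$. By \eqref{cond}, the increasing function $N$ is defined and bounded on $\RR_+$.

We claim that $\|\nabla\theta\|_\infty\le N\Theta$ on $[0,T^*[$. Both sides are continuous, and the inequality is strict at $t=0$. Suppose that it holds on $[0,t_1]$. The function $a=\Theta\ell(N)$ satisfies $a'\ge-a/p$, so Proposition \ref{dens} applies. Since $a\ge c\Theta$, we have
$$
a^{2-p}\|\nabla K_1\star\theta\|_{p-1}^{p-1}\lesssim a .
$$
For the same reason $Y=1+\int\cE\,dx$ satisfies $Y(0)\le CM^p$. We test \eqref{loc} with $\zeta(\cdot/R)$ and let $R\to\infty$. The transport term and the term containing $\cL_0$ disappear. Using $\|\nabla v\|_p\lesssim\|\omega\|_p$, we get
$$
Y(t)\le CM^p+C_4\int_0^taY\,d\tau,
$$
with constants independent of $\Lambda$ and $C_2$. Choose $\Lambda=4C_4/(p\beta)$. Since $N'=\Lambda aN$, Gronwall's lemma gives
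\begin{equation}\label{YN}
Y(t)\le CM^p\big(N(t)/N_0\big)^{p\beta/4}.
\end{equation}
We can thus apply Proposition \ref{lip} on $[0,t]$ with $H=CM(N(t)/N_0)^{\beta/4}$. It yields
\begin{equation}\label{fin}
\|\nabla\theta(t)\|_\infty+\|\theta(t)\|_{B^1_{\infty,1}}\le C_5\,\Theta(t)M^{4/\beta}\frac{N(t)}{N_0}=\frac{C_5}{C_2}N(t)\Theta(t),
\end{equation}
with $C_5\ge1$ independent of $C_2$. Taking $C_2=2C_5$ proves the claim by continuity.

Since $N$ is bounded and $\Theta$ is integrable, \eqref{YN}, \eqref{fin} and \eqref{vort} show that
$$
\sup_{t<T^*}\big(\|\omega(t)\|_{L^p\cap L^\infty}+\|\theta(t)\|_{B^1_{\infty,1}}\big)+\int_0^{T^*}\|\theta\|_{B^1_{\infty,1}}dt\le C_0 .
$$
In the present setting $F=\PP(\theta e_2)$, because both fields belong to $\cS'_h$ and have the same divergence and curl. By \eqref{mild} and Bernstein's inequality,
$$
\|v(t)\|_\infty\lesssim\|\omega(t)\|_\infty+\|v_0\|_\infty+\int_0^t\big(\|\theta\|_p+\|v\|_\infty\|\nabla v\|_p\big)d\tau .
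$$
Hence $\|v(t)\|_\infty\le C_0e^{C_0t}$, and Proposition \ref{local} gives $T^*=\infty$. Finally, let $X=B^0_{\infty,1}$. Then \eqref{tr} and the inequality $\|\nabla v\|_\infty\lesssim\|\omega\|_p+\|\omega\|_{B^0_{\infty,1}}$ give
$$
\|\omega(t)\|_{B^0_{\infty,1}}\le C_0\Big(1+t+\int_0^t\|\omega\|_{B^0_{\infty,1}}d\tau\Big).
$$
Gronwall's lemma completes the proof of Theorem \ref{th2}.

\begin{proof}[Proof of Corollary \ref{cor}]
For $\beta\in[\frac78,1]$ and $\alpha\in[0,\frac98]$ we have $\frac{3+2\alpha}\beta\le6$, and a single constant $C_*$ can be used. Let $\varepsilon\le\frac18$. For the data and exponents of the corollary, the right-hand side of \eqref{cond} is at least
$$
\int_{C_*M_0^5}^\infty\frac{d\rho}{\big(\rho\log(\lambda+\rho)\big)^{1+\varepsilon}}\cdot
$$
By monotone convergence this tends to infinity as $\varepsilon\to0$, so it exceeds $C_*M_0$ for small $\varepsilon$.
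\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{Ch} D. Chae, \emph{Global regularity for the 2D Boussinesq equations with partial viscosity terms}, Adv. Math. 203 (2006).

\bibitem{CV} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012).

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004).

\bibitem{CZV} M. Coti Zelati and V. Vicol, \emph{On the global regularity for the supercritical SQG equation}, Indiana Univ. Math. J. 65 (2016).

\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, \emph{Global well-posedness of slightly supercritical active scalar equations}, Anal. PDE 7 (2014).

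\bibitem{DP} R. Danchin and M. Paicu, \emph{Global well-posedness issues for the inviscid Boussinesq system with Yudovich's type data}, Comm. Math. Phys. 290 (2009).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{DoLi} H. Dong and D. Li, \emph{On a generalized maximum principle for a transport-diffusion model with log-modulated fractional dissipation}, arXiv:1209.3701.

\bibitem{G} Th. Gallay, \emph{Infinite energy solutions of the two-dimensional Navier-Stokes equations}, arXiv:1411.5156.

\bibitem{H} T. Hmidi, \emph{On a maximum principle and its application to the logarithmically critical Boussinesq system}, Anal. PDE 4 (2011), 247--284. Our numbering refers to arXiv:0910.4991.

\bibitem{HK} T. Hmidi and S. Keraani, \emph{On the global well-posedness of the Boussinesq system with zero viscosity}, Indiana Univ. Math. J. 58 (2009).

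\bibitem{HKR} T. Hmidi, S. Keraani and F. Rousset, \emph{Global well-posedness for Euler-Boussinesq system with critical dissipation}, Comm. Partial Differential Equations 36 (2011).

\bibitem{HZ} T. Hmidi and M. Zerguine, \emph{On the global well-posedness of the Euler-Boussinesq system with fractional dissipation}, Phys. D 239 (2010).

\bibitem{S} P. Serfati, \emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et \'equation d'Euler}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995).

\bibitem{V1} M. Vishik, \emph{Hydrodynamics in Besov spaces}, Arch. Ration. Mech. Anal. 145 (1998).

\bibitem{V2} M. Vishik, \emph{Incompressible flows of an ideal fluid with vorticity in borderline spaces of Besov type}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).

\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011).

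\bibitem{XX} X. Xu and L. Xue, \emph{Yudovich type solution for the 2D inviscid Boussinesq system with critical and supercritical dissipation}, J. Differential Equations 256 (2014).

\bibitem{Ye} Z. Ye, \emph{Global well-posedness for the 2D Euler-Boussinesq-B\'enard equations with critical dissipation}, arXiv:2306.10670.

\bibitem{Z} S. Zelik, \emph{Infinite energy solutions for damped Navier-Stokes equations in $\RR^2$}, J. Math. Fluid Mech. 15 (2013).

\end{thebibliography}

\end{document}
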